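\documentclass[pra,twocolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}
\newcommand{\SR}{S^{\rm R}}
\newcommand{\Sp}{S^{\varphi}}
\newcommand{\wq}{\omega_{\rm q}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Logical Qubits Protected Against Both Relaxation and Dephasing\\ in Open Chains with Ultrastrong Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qubits that are insensitive to local noise would lower the cost of fault-tolerant quantum computation. An open chain with alternating XX and YY ultrastrong couplings was recently found to remove pure dephasing, while only halving relaxation. We prove that an open chain with nearest-neighbor couplings can remove both. When XYZ and Ising bonds alternate, the relaxation rate between the two lowest eigenstates is exactly zero, and their pure dephasing rate vanishes in the strong-coupling limit. The gap to the other states stays open in this limit, and can be kept open uniformly in the length. Four qubits, the minimum possible, are sufficient, and a universal set of gates preserves the selection rules. We also show that a chain of $d^2$ qubits with graded XX and YY couplings approximates the distance-$d$ surface code. At the price of a small gap, it suppresses even correlated noise, exponentially in $d$.
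\end{abstract}
\maketitle

\section{INTRODUCTION}

Decoherence limits every platform for quantum computation, and the overhead of error correction grows with the error rate of the underlying qubits. Superconducting circuits offer a way to lower this rate in hardware \cite{gyenis}. Several elements are coupled so strongly that a perturbation of any one of them can neither connect nor distinguish the two lowest collective states.

Complete protection of this kind is known for several models with two-body interactions. These include four spins with all-to-all exchange \cite{bbw}, the two-dimensional compass model \cite{doucot,bacon}, whose smallest instance is a ring of four spins, and related subsystem codes \cite{jiang,singkanipa}. Chains with additional long-range couplings have been proposed for superconducting circuits \cite{callison,brookes}. Recently, Shi \emph{et al.} \cite{shi} obtained exact protection in a ring with first- and second-neighbor couplings, which for four spins connects all six pairs. The coupling graphs of all these models contain closed loops.

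Less is known for an open chain, which is the simplest layout. Commuting two-body terms cannot protect a ground space \cite{marvian}, although they can protect an excited one \cite{cao}. Codes have been found among selected eigenstates of gapless chains \cite{brandao,movassagh}, but they are not isolated ground doublets. A line of qubits can also reproduce the ground energy of any eight-level chain, using about four thousand qubits per site \cite{gharibian}. The closest work to ours is that of Stassi \emph{et al.} \cite{stassi}, who studied an open chain with alternating XX and YY ultrastrong couplings. They found numerically that its pure dephasing rate tends to zero, whereas its relaxation rate falls only to about one half of that of a physical qubit.

In this article, we remove the remaining relaxation without adding loops or long-range couplings. First, we show that retuning two qubit frequencies in the chain of Ref.~\cite{stassi} makes both rates tend to zero, but that no XY chain can make them vanish while keeping a gap. Second, we overcome this obstruction with a chain of alternating XYZ and Ising bonds, which has \emph{a gapped ground doublet with no single-qubit matrix elements}. Third, we construct an XY chain whose protection extends to \emph{noise acting on any prescribed number of qubits}. To our knowledge, neither property has been obtained before for the two lowest states of an open nearest-neighbor chain of qubits.

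All results are analytical. The numbers quoted for our models are values of closed formulas or follow from cubic equations. The derivations are given in the appendices.

\section{Theoretical model and results}

We write $X_j,Y_j,Z_j$ for the Pauli operators of qubit $j=1,\dots,N$, and set $\hbar=k_{\rm B}=1$. The uncoupled qubits have the Hamiltonian
\begin{equation}
H_0=-\frac12\sum_{j=1}^N\omega_j Z_j\,,
\end{equation}
with $\omega_j=\wq$ unless stated otherwise. The logical states $\ket0$ and $\ket1$ are the two lowest eigenstates of the coupled chain, and $P$ projects onto them. The gap $\Delta$ separates them from the third eigenstate.

We measure protection as in Ref.~\cite{stassi}. Noise that couples to an operator $O$ causes pure dephasing and relaxation at rates proportional to the susceptibilities
\begin{align}
\Sp[O]&=\tfrac14\big|\mel{0}{O}{0}-\mel{1}{O}{1}\big|^2,\\
\SR[O]&=\big|\mel{0}{O}{1}\big|^2.
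\end{align}
The total susceptibilities $\Sp$ and $\SR$ are the sums over all $3N$ single-qubit Pauli operators. An isolated qubit has $\Sp=1$ and $\SR=2$.

We call the protection \emph{complete} if $\Sp=\SR=0$. This means that $POP\propto P$ for every single-qubit operator, which is the condition for correcting one erasure. It cannot be met with fewer than four qubits \cite{grassl}.

\begin{table}[b]
\caption{Total susceptibilities when the largest coupling is $\lambda=2.5\,\wq$. The second line is taken from Ref.~\cite{stassi}. In the last two lines the zeros are exact, and the other entries vanish as $(\wq/\lambda)^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
System & $N$ & $\SR$ & $\Sp$\\ \hline
Physical qubit & 1 & 2 & 1\\
Uniform XY chain \cite{stassi} & 9 & 0.96 & 0.006\\
Retuned XY chain, Eq.~(\ref{retuned}) & 4 & 0.35 & 0\\
XYZ--Ising chain, Eq.~(\ref{example}) & 4 & 0 & 0.016
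\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The XY model and its limit}\label{secXY}

Consider the four-qubit chain of Ref.~\cite{stassi}, with the two inner frequencies tuned to zero:
\begin{equation}\label{retuned}
H=-\frac{\wq}{2}(Z_1+Z_4)-\lambda(X_1X_2+Y_2Y_3+X_3X_4).
\end{equation}
For $\wq>0$ the ground level is twofold degenerate. In the basis of definite parity $\prod_jZ_j$, Appendix~\ref{appXY} gives
\begin{equation}\label{retunedS}
\Sp=0,\qquad \SR\le 2.75\,(\wq/\lambda)^2 .
\end{equation}
The residual relaxation of the uniform chain is therefore not intrinsic to its interactions (see Table~\ref{tab}).

However, the gap closes as $\wq/\lambda\to0$, as it does in the uniform chain. No choice of parameters gives both a gap and complete protection. \emph{For every open chain
\begin{equation}\label{generalXY}
H=H_0-\sum_{j=1}^{N-1}\big(\lambda^x_jX_jX_{j+1}+\lambda^y_jY_jY_{j+1}\big),
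\end{equation}
with arbitrary real frequencies and couplings, $\Delta>0$ implies $\Sp+\SR>0$.} The proof is also in Appendix~\ref{appXY}.

\subsection{The XYZ--Ising model}\label{secXYZ}

A third coupling direction removes this obstruction. We group $N=2m\ge4$ qubits into pairs $(2r-1,2r)$ and take $H=H_0+H_{\rm XYZ}$, with
\begin{align}\label{XYZ}
H_{\rm XYZ}={}&\sum_{r=1}^{m}\big(-\lambda_xX_{2r-1}X_{2r}+\lambda_yY_{2r-1}Y_{2r}\big)\nonumber\\
&+\sum_{r=1}^{m}\lambda_{z,r}Z_{2r-1}Z_{2r}+g\sum_{r=1}^{m-1}Z_{2r}Z_{2r+1},
\end{align}
where $\lambda_x>\lambda_y>0$ and $g>0$. This is an anisotropic version of the Heisenberg--Ising chain of Lieb, Schultz, and Mattis \cite{lsm}. As in that model and in the compass chain \cite{brzezicki}, the pair parities
\begin{equation}
Q_r=Z_{2r-1}Z_{2r}
\end{equation}
are conserved. At fixed parities, $H_{\rm XYZ}$ is an Ising chain of $m$ spins, with transverse field $h_\pm=\lambda_x\pm\lambda_y$ on the pairs with $Q_r=\pm1$.

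We store the logical qubit in the parities. The zero-point energy of the Ising chain favors equal parities, and the couplings $\lambda_{z,r}$ can cancel its preference for the value $+1$. To specify them, let $\cA$ be the set of pairs with $Q_r=+1$. Form the $m\times m$ bidiagonal matrix with superdiagonal $g$, whose $r$th diagonal entry is $h_+$ for $r\in\cA$ and $h_-$ otherwise. Let $F(\cA)$ be the sum of its singular values, and let $\delta_rF(\cA)=F(\cA\cup\{r\})-F(\cA)$. We choose
\begin{equation}\label{lz}
\lambda_{z,r}=\tfrac14\big[\delta_rF(\{r'<r\})+\delta_rF(\{r'>r\})\big].
\end{equation}
These couplings satisfy $0<\lambda_{z,r}\le\lambda_y$.

Appendix~\ref{appXYZ} proves the following. \emph{For every even $N\ge4$, $H_{\rm XYZ}$ has exactly two ground states: $\ket0$, with all $Q_r=+1$, and $\ket1$, with all $Q_r=-1$. Both have $\Pi_x=\prod_jX_j=+1$. If $h_->g$, then
\begin{equation}\label{gap}
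\Delta\ge\min\{\kappa/2,\;2(h_--g)\},
\end{equation}
where $\kappa>0$, given in Eq.~(\ref{kappa}), does not depend on $N$.}

The protection now follows from selection rules. The operators $X_j$ and $Y_j$ reverse exactly one of the $m\ge2$ parities, and $Z_j$ reverses $\Pi_x$. Each of them maps the doublet into its orthogonal complement. Therefore, at $\wq=0$,
\begin{equation}\label{complete}
PX_jP=PY_jP=PZ_jP=0,\qquad \Sp=\SR=0 .
\end{equation}
Moreover, an operator can connect $\ket0$ and $\ket1$ only if it acts on every pair. Thus $\SR[O]=0$ for \emph{any} operator on fewer than $N/2$ qubits. Since $H_0$ commutes with all $Q_r$, \emph{relaxation remains exactly zero at finite qubit frequency}, as long as the same two sectors contain the two lowest states.

For $N=4$ the condition $h_->g$ is not needed. With $f_\pm=(4h_\pm^2+g^2)^{1/2}$ and $f_0=(4\lambda_x^2+g^2)^{1/2}$, we have $\lambda_{z,1}=\lambda_{z,2}\equiv\lambda_z=(f_+-f_-)/4$ and
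\begin{equation}\label{gap4}
\Delta=\min\big\{f_--g,\;\tfrac12(f_++f_-)-f_0\big\}.
\end{equation}
All couplings can be of similar size. For example,
\begin{equation}\label{example}
g=\lambda_x=\lambda,\quad \lambda_y=\tfrac34\lambda,\quad
\lambda_z=\tfrac{\sqrt{53}-\sqrt5}{8}\lambda\approx0.63\lambda
\end{equation}
gives $\Delta=(\sqrt5/2-1)\lambda\approx0.118\lambda$. For these couplings and four identical qubits with any $\lambda\ge2.5\,\wq$, we obtain
\begin{equation}\label{finite}
\SR=0,\qquad \Sp\le0.75\,(\wq/\lambda)^2 .
\end{equation}
At $\lambda=2.5\,\wq$ the value is $\Sp\approx0.016$. The sum $\SR+\Sp$ is then about 60 times smaller than for the nine-qubit chain of Ref.~\cite{stassi}.

\subsection{The graded XY model}\label{secGraded}

The two-qubit operators $Q_r$ still distinguish the logical states of Eq.~(\ref{XYZ}), so noise in the couplers causes dephasing. We now show that an open chain can also suppress such noise, and noise of any higher weight.

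Let $N=d^2$, with $d\ge3$ odd. We divide the chain into $d$ consecutive \emph{rows} of $d$ qubits. Let $B^{(k)}_j$ denote $X_jX_{j+1}$ for even $k$ and $Y_jY_{j+1}$ for odd $k$. The bond $j=rd$ links rows $r$ and $r+1$. Around it we center an alternating XX and YY chain with decreasing couplings,
\begin{equation}
H_r=-\lambda B^{(0)}_{rd}-\lambda\sum_{k=1}^{d-1}\epsilon^{2k-1}\Big(B^{(k)}_{rd-k}+B^{(k)}_{rd+k}\Big).
\end{equation}
The full interaction is
\begin{equation}\label{graded}
H_{\rm G}=\sum_{r=1}^{d-1}H_r-\lambda\!\!\sum_{j=1\,({\rm odd})}^{d-2}\!\!\big(Y_jY_{j+1}+Y_{N-j}Y_{N-j+1}\big).
\end{equation}
It has the nearest-neighbor form of Eq.~(\ref{generalXY}). The product $\bar X_r$ of the $X_j$ in row $r$ is conserved.

Appendix~\ref{appGraded} proves the following. \emph{For every odd $d\ge3$ and $0<\epsilon<1/10$, $H_{\rm G}$ has exactly two ground states, labeled by $\bar X_1=\pm1$. Every product $O$ of Pauli operators on $w<d$ qubits, adjacent or not, satisfies}
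\begin{equation}\label{gradedS}
\SR[O]=0,\qquad \Sp[O]\le(10\epsilon)^{d-w}.
\end{equation}
In particular, at fixed $\epsilon$,
\begin{equation}
\SR=0,\qquad \Sp\le N(10\epsilon)^{\sqrt N-1}.
\end{equation}
The cost is a small gap:
\begin{equation}\label{gradedgap}
(1-\epsilon)^2\le\frac{\Delta}{2\lambda\epsilon^{2d-2}}\le(1+\epsilon)^2 .
\end{equation}

To see the mechanism, imagine the chain folded back and forth into a $d\times d$ square. An XY chain without fields splits into two independent Majorana chains \cite{perk}. Exponentially graded couplings are known to pair distant sites in a ``rainbow'' pattern \cite{vitagliano,ramirez}. In Eq.~(\ref{graded}), the rainbows overlap and occupy the two Majorana chains in turn, so each inner row is paired with both adjacent rows. Such vertical Majorana pairs describe the surface code \cite{bravyi} after a Jordan--Wigner transformation along the folded chain \cite{chenhu,zheng}. The new element here is the overlap of the rainbows, which produces this code without any coupler across the fold.

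\subsection{Robustness to Static Perturbations}\label{secRobust}

Add to $H_{\rm XYZ}$ or $H_{\rm G}$ an arbitrary static perturbation of norm $v<\Delta/2$. The two lowest states remain separated from the others. For each Pauli product $O$, the amplitude $A[O]=(\SR[O]+\Sp[O])^{1/2}$ changes to $A'[O]$, with (Appendix~\ref{appPert})
\begin{equation}\label{robust}
A'[O]\le A[O]+\frac{4v}{\Delta-v}.
\end{equation}
This covers symmetry-breaking fields, and also $H_0$, for which $v=N\wq/2$.

Some perturbations leave the zeros of the XYZ--Ising chain exact. Each level moves by at most $v$, so a perturbation that preserves the symmetry sectors cannot change which of them contain the doublet. Hence independent errors in all the couplings of Eq.~(\ref{XYZ}) preserve Eq.~(\ref{complete}), provided that their absolute values sum to less than $\Delta/2$. They only change the splitting of the doublet and its wave functions, so Eq.~(\ref{lz}) need not be met precisely. Likewise, arbitrary fields along $z$ with $v<\Delta/2$ preserve $\SR=0$. For each even $N\ge4$ and $\wq<\Delta/N$, we thus have $\SR=0$ and $\Sp=O(\wq^2/\Delta^2)$.

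\section{Dynamical evolution and gates}

\subsection{Logical Qubit Dynamics}

Suppose that each Pauli operator couples weakly to its own Markovian bath, as in the dressed-state master equation used in Refs.~\cite{beaudoin,stassi}. At zero temperature, the jump operators are the components of $X_j$, $Y_j$, and $Z_j$ that lower or conserve the energy. By Eq.~(\ref{complete}), all of them annihilate the ground doublet of $H_{\rm XYZ}$. Every logical state therefore evolves without dissipation under this equation.

At temperature $T$, the baths can also excite the chain out of the doublet. Let $\gamma$ bound the emission rate of each bath at unit matrix element. The squared matrix elements of a Pauli operator from a given state sum to one. Detailed balance then bounds the total excitation rate by $3N\gamma e^{-\Delta/T}$. At fixed $\gamma$, stronger coupling reduces this rate exponentially, because $\Delta\propto\lambda$.

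\subsection{Single- and Two-Qubit Gates}

A completely protected qubit does not respond to a weak drive on one physical qubit, so gates must act on the couplers, as in Ref.~\cite{bbw}. We consider $N=4$ and $\wq=0$, and add a control term $\mu X_2X_3$ on the central bond.

The subspace $\prod_jX_j=\prod_jZ_j=1$ is the four-qubit error-detecting code \cite{grassl}. It is invariant under any time dependence of the couplings, and all single-qubit Pauli matrix elements vanish within it. It factorizes into a qubit with operators $Z_{\rm L}=Z_1Z_2$ and $X_{\rm L}=X_2X_3$, and an auxiliary qubit with $\eta_x=X_1X_2$ and $\eta_z=Z_2Z_3$. In this subspace,
\begin{equation}
H=2\lambda_zZ_{\rm L}-2(\lambda_x+\lambda_yZ_{\rm L})\eta_x+g\eta_z+\mu X_{\rm L}.
\end{equation}
At $\mu=0$, a change of $\lambda_z$ commutes with $H$ and gives an exact rotation about $z$. The control term has the matrix element
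\begin{equation}
|\mel{0}{X_{\rm L}}{1}|=\cos\frac{\theta_--\theta_+}{2},\qquad \tan\theta_\pm=\frac{g}{2h_\pm},
\end{equation}
which is about $0.92$ for Eq.~(\ref{example}). A pulse of $\mu$ thus gives a rotation about $x$. At fixed angle, the amplitude error is $O(\mu/\Delta)$, by degenerate perturbation theory.

For a two-qubit gate, we place two chains end to end and slowly switch on a bond $g'Z_4Z_5$, with $0<g'<\Delta/2$. The four parities $Q_r$ and the eight-qubit product $\Pi_x$ are conserved, so the selection rules continue to hold. Each logical basis state follows the nondegenerate ground state of its own sector. A conditional phase accumulates at the rate
\begin{equation}
\zeta=F(\{1,2,3,4\})+F(\emptyset)-F(\{1,2\})-F(\{3,4\}),
\end{equation}
where $F$ is evaluated with the links $g,g',g$. This rate is a sum of four of the differences in Eq.~(\ref{super}), so it is strictly positive. A controlled-Z gate results, which completes a universal set on a single line of qubits.

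\section{Quantum Circuit implementation}

The chain in Eq.~(\ref{retuned}) needs only the couplers proposed in Ref.~\cite{stassi}: Josephson junctions for the XX bonds and a capacitor for the YY bond. The inner frequencies can be lowered with tunable-gap flux qubits \cite{paauw}. The graded chain needs both couplers in parallel on most bonds.

The four-qubit XYZ--Ising chain needs one Ising bond and two bonds with all three components. Capacitive coupling of flux qubits produces two components \cite{hita1,hita2}, one of which is treated as parasitic in Ref.~\cite{stassi}. A junction in parallel supplies the third. If the central bond is inductive, our $z$ axis is that of the persistent current. In that case $H_0$ describes a flux bias, and the tunnel splittings must be small compared with $\Delta$, according to Eq.~(\ref{robust}). We have not derived circuit parameters that realize Eq.~(\ref{example}); our results concern the spin Hamiltonians.

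\section{Discussion}

An open nearest-neighbor chain can protect its two lowest states against both relaxation and pure dephasing. The XYZ--Ising chain reaches $\SR=\Sp=0$ with four qubits and three bonds, the smallest numbers possible for a connected system. The graded XY chain shows that a line places no bound on the weight of the noise that can be suppressed.

Three limitations remain. First, the susceptibilities describe the lowest order in the coupling to the environment, and higher-order processes are not excluded. Second, our two rates vanish simultaneously only at $\wq=0$, whereas the more highly connected model of Ref.~\cite{shi} also tolerates a small uniform $z$ field. Third, the gap of the graded chain decreases exponentially with $d$, and the qubit frequencies, stray fields, and temperature must lie below it. That construction is thus a result of principle, and the four-qubit chains are the natural ones to test. How large the gap of an open chain can be at a given $d$ is an open question.

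\appendix

\section{Majorana representation}\label{appMaj}

Define $c_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $c_{2j}=Z_1\cdots Z_{j-1}Y_j$. Set $(a_j,b_j)=(c_{2j},c_{2j-1})$ for odd $j$, and $(a_j,b_j)=(c_{2j-1},c_{2j})$ for even $j$. Up to signs, $Z_j=ia_jb_j$ and
\begin{equation}\label{JW}
\begin{array}{c|cc}
 & ia_ja_{j+1} & ib_jb_{j+1}\\ \hline
j\ \text{odd} & X_jX_{j+1} & Y_jY_{j+1}\\
j\ \text{even} & Y_jY_{j+1} & X_jX_{j+1}
\end{array}
\end{equation}

We use the standard solution of a path of $2n$ Majorana operators with nearest-neighbor couplings \cite{lsm}. The signs of the couplings can be absorbed into the operators. Calling alternate operators $\alpha$ and $\beta$, we write $H=-i\sum_{kl}M_{kl}\alpha_k\beta_l$. If $e_k$ are the singular values of $M$, the ground energy is $-\sum_ke_k$ and the excitation energies are $2e_k$.

For invertible $M$ the ground state is unique, and $G_{kl}=\ev{i\alpha_k\beta_l}$ is the orthogonal polar factor of $M$. For products $\alpha_I$ and $\beta_J$ over index sets $I$ and $J$, Wick's theorem gives
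\begin{equation}\label{wick}
|\ev{\alpha_I\beta_J}|=|\det G_{IJ}|\quad\text{if }|I|=|J|,
\end{equation}
and zero otherwise.

Suppose that the path is mirror symmetric, with central coupling $t_0$ and couplings $t_k$ at distance $k$ from it. We then label $\alpha_k$ and $\beta_k$ so that they are the $k$th operators on the two sides of the center. The only nonzero entries of $M$ are
\begin{equation}\label{mirror}
M_{11}=t_0,\qquad M_{k,k+1}=M_{k+1,k}=t_k,
\end{equation}
and $G=\operatorname{sgn}M$.

\section{Derivations for the XY model}\label{appXY}

\subsection{The retuned chain}

By Eq.~(\ref{JW}), Eq.~(\ref{retuned}) is the path $b_1,a_1,a_2,a_3,a_4,b_4$, with $t_0=t_1=\lambda$ and $t_2=u=\wq/2$. Since $\det M=-\lambda u^2\ne0$, the absent operators $b_2$ and $b_3$ give the only degeneracy.

The operators $X_1=b_1$, $Y_1=a_1$, $X_2=Z_1a_2$, and $Z_2\propto a_2b_2$ are odd in the path operators, so they project to zero. The operator $Z_1$ projects to the number $\ev{Z_1}$. Finally, $Y_2=Z_1b_2$ projects to $\ev{Z_1}b_2$, which reverses the parity. Mirror symmetry gives the same results for qubits 3 and 4. Hence $\Sp=0$ and $\SR=2\ev{Z_1}^2$.

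The matrix $M$ has trace $\lambda>0$ and negative determinant, so it has exactly one negative eigenvalue, $-x$. The ground energy is $-\lambda-2x$, and the characteristic equation reads
\begin{equation}
x^2-\frac{\lambda^2x}{x+\lambda}=u^2 .
\end{equation}
In particular, $x\ge(\sqrt5-1)\lambda/2$. The Hellmann--Feynman theorem gives
\begin{equation}
\ev{Z_1}=\frac{dx}{du}=\frac{\wq}{2x-\lambda^3/(x+\lambda)^2}\le\frac{2\wq}{(3\sqrt5-5)\lambda},
\end{equation}
because the denominator increases with $x$. This proves Eq.~(\ref{retunedS}). At $\lambda=2.5\,\wq$, we have $x\approx0.662\lambda$ and $\ev{Z_1}\approx0.416$.

\subsection{Absence of complete protection}

Write Eq.~(\ref{generalXY}) as $H=\frac i2\sum_{kl}C_{kl}c_kc_l$, with $C$ real and antisymmetric. The condition $\Delta>0$ means that the two lowest excitation energies satisfy $0\le e_1<e_2$. The lowest mode then defines a two-dimensional $C$-invariant subspace $\mathcal W\subset\mathbb R^{2N}$, and $P$ projects onto the vacuum of all other modes.

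Let $p$ be the first site on which some $\mathbf w\in\mathcal W$ is nonzero. Let $\mathcal L$ be the coordinate subspace of the sites $j<p$, and $\mathcal R$ its complement. Since $\mathcal L\perp\mathcal W$, the string $\Sigma=Z_1\cdots Z_{p-1}$ is an even operator of the other modes.

Now $X_p$ and $Y_p$ have the form $\Sigma c$, with $c=c_{2p-1}$ or $c_{2p}$. If $c^{\mathcal W}$ is the component of $c$ in $\mathcal W$, then
\begin{equation}
P\,\Sigma c\,P=\ev{\Sigma}\,c^{\mathcal W}P .
\end{equation}
For at least one of the two choices, $c^{\mathcal W}P$ is nonzero and traceless. It remains to show that $\ev\Sigma\ne0$, which is trivial for $p=1$.

For $p>1$, the block $C_{\mathcal{LR}}$ contains only the $2\times2$ matrix of the bond $(p-1,p)$. Since $C\mathbf w\in\mathcal W$ vanishes on $\mathcal L$, this matrix annihilates the nonzero component of $\mathbf w$ on site $p$. Hence $C_{\mathcal{LR}}$ and $C_{\mathcal{RL}}$ have rank at most one.

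By Wick's theorem, $\ev\Sigma^2=\det\Gamma_{\mathcal{LL}}$, where $\Gamma=C|C|^{-1}$ on $\mathcal W^\perp$. Suppose that this determinant vanishes. An antisymmetric matrix of even size has a kernel of even dimension, so the kernel of $\Gamma_{\mathcal{LL}}$ has dimension at least two. It therefore contains a vector $\mathbf x\neq0$ with $C_{\mathcal{RL}}\mathbf x=0$. Then $C\mathbf x\in\mathcal L$ and $\Gamma\mathbf x\in\mathcal R$, which gives
\begin{equation}
0=(\Gamma\mathbf x)^TC\mathbf x=\mathbf x^T|C|\mathbf x>0 .
\end{equation}
This contradiction completes the proof.

\section{Spectrum of the XYZ--Ising model}\label{appXYZ}

\subsection{Parity sectors}

The operators $\tau^z_r=Z_{2r-1}$ and $\tau^x_r=X_{2r-1}X_{2r}$ are Pauli operators that commute with all $Q_r$. In the sector $Q_r=s_r$, we have $Z_{2r}=s_r\tau_r^z$ and $Y_{2r-1}Y_{2r}=-s_r\tau^x_r$. Thus
\begin{equation}\label{sector}
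H_{\rm XYZ}=\sum_r\big(\lambda_{z,r}s_r-h_{s_r}\tau^x_r\big)+g\sum_rs_r\tau^z_r\tau^z_{r+1}.
\end{equation}
By the Perron--Frobenius theorem, each sector has a unique ground state, and it has $\Pi_x=\prod_r\tau^x_r=1$.

Equation~(\ref{sector}) maps to a path of $2m$ Majorana operators with couplings $t_{2r-1}=h_{s_r}$ and $t_{2r}=g$. Its matrix $M$ is the bidiagonal matrix of Sec.~\ref{secXYZ}. The ground energies of the sectors therefore satisfy
\begin{equation}\label{EA}
E(\cA)-E(\emptyset)=2\sum_{r\in\cA}\lambda_{z,r}-F(\cA)+F(\emptyset).
\end{equation}
If $h_->g$, every singular value of $M$ is at least $h_--g$. The gap within each sector is then at least $2(h_--g)$.

\subsection{Interaction between the parities}

We show that, for distinct $r,r'\notin\cA$,
\begin{equation}\label{super}
\delta_rF(\cA\cup\{r'\})-\delta_rF(\cA)>0,
\end{equation}
and that this difference is at least $\kappa$ when $|r-r'|=1$. The proof of positivity allows the links $t_{2r}>0$ to be unequal.

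For $y>0$, let $K_{i,k}$ be the monomer--dimer polynomial \cite{heilmann} of the segment from vertex $i$ to vertex $k$ of the path. A monomer has weight $y$, and a dimer on $(l,l+1)$ has weight $t_l^2$. Equivalently,
\begin{equation}\label{rec}
K_{i,k}=yK_{i,k-1}+t_{k-1}^2K_{i,k-2},
\end{equation}
with $K_{i,i}=y$ and $K_{i,i-1}=1$. This is the recursion for a tridiagonal determinant, so $K_{1,2m}=\prod_n(y^2+e_n^2)$. Using $\int_0^\infty\ln(1+e^2/y^2)\,dy=\pi e$, we obtain the Coulson-type integral
\begin{equation}\label{coulson}
F=\frac1\pi\int_0^\infty\ln\frac{K_{1,2m}}{y^{2m}}\,dy .
\end{equation}
It shows that $\delta_rF>0$. The triangle inequality for the trace norm gives $\delta_rF\le h_+-h_-=2\lambda_y$. Hence $0<\lambda_{z,r}\le\lambda_y$.

Equation~(\ref{super}) is symmetric in $r$ and $r'$, so take $r<r'$. Set $i=2r-1$ and $k=2r'-1$, and define
\begin{equation}
y_{\rm L}=\frac{K_{1,i}}{K_{1,i-1}},\qquad y_{\rm R}=\frac{K_{k+1,2m}}{K_{k+2,2m}} .
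\end{equation}
Let $t_i=h_s$ and $t_k=h_{s'}$. Sorting the configurations by the occupation of these two bonds gives $K_{1,2m}=K_{1,i-1}K_{k+2,2m}W_{ss'}$, where
\begin{align}
W_{ss'}={}&y_{\rm L}y_{\rm R}K_{i+1,k}+h_s^2\,y_{\rm R}K_{i+2,k}\nonumber\\
&+h_{s'}^2\,y_{\rm L}K_{i+1,k-1}+h_s^2h_{s'}^2K_{i+2,k-1}.
\end{align}
Only the displayed factors $h_s^2$ and $h_{s'}^2$ depend on $s$ and $s'$. It follows that
\begin{equation}\label{cross}
W_{++}W_{--}-W_{+-}W_{-+}=(h_+^2-h_-^2)^2y_{\rm L}y_{\rm R}\,\Lambda_k,
\end{equation}
with $\Lambda_k=K_{i+1,k}K_{i+2,k-1}-K_{i+2,k}K_{i+1,k-1}$.

Equation~(\ref{rec}) gives $\Lambda_{i+2}=t_{i+1}^2$ and $\Lambda_k=-t_{k-1}^2\Lambda_{k-1}$. Since $k-i$ is even, $\Lambda_k>0$. By Eq.~(\ref{coulson}), the left-hand side of Eq.~(\ref{super}) equals
\begin{equation}
\frac1\pi\int_0^\infty\ln\frac{W_{++}W_{--}}{W_{+-}W_{-+}}\,dy ,
\end{equation}
and the integrand is positive.

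For neighboring pairs, $\Lambda_k=g^2$ and
\begin{equation}
W_{ss'}=(yy_{\rm L}+h_s^2)(yy_{\rm R}+h_{s'}^2)+g^2y_{\rm L}y_{\rm R}.
\end{equation}
Equation~(\ref{rec}) and its mirror image imply $y\le y_{\rm L,R}\le y+g^2/y$. For $y\ge g$, we thus have $y_{\rm L,R}\le2y$ and $W_{ss'}\le2(2y^2+h_+^2)^2$. Keeping only this range of $y$, and using $h_+^2-h_-^2=4\lambda_x\lambda_y$ in Eq.~(\ref{cross}), gives the lower bound
\begin{equation}\label{kappa}
\kappa=\frac1\pi\int_g^\infty\ln\left[1+\frac{(2\lambda_x\lambda_y\,g\,y)^2}{(2y^2+h_+^2)^4}\right]dy>0 .
\end{equation}

\subsection{Ground doublet and gap}

We use the marginal-value argument for supermodular set functions \cite{shapley}. Adding the elements of $\cA$ from left to right,
\begin{align}
F(\cA)-F(\emptyset)&=\sum_{r\in\cA}\delta_rF(\cA\cap\{r'<r\})\nonumber\\
&\le\sum_{r\in\cA}\delta_rF(\{r'<r\})-\kappa\,n_{\rm L}.
\end{align}
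Here $n_{\rm L}$ counts the $r\in\cA$ with $r>1$ and $r-1\notin\cA$. The inequality follows by inserting the missing elements one at a time and applying Eq.~(\ref{super}).

Adding the elements from right to left gives the mirror inequality, with a count $n_{\rm R}$. We average the two and use Eqs.~(\ref{lz}) and (\ref{EA}):
\begin{equation}
E(\cA)-E(\emptyset)\ge\frac\kappa2\,(n_{\rm L}+n_{\rm R}).
\end{equation}
When $\cA$ contains all pairs, both inequalities are equalities, so the two uniform sectors are degenerate. Every other sector has at least one domain wall, and hence $n_{\rm L}+n_{\rm R}\ge1$. Together with the gap within a sector, this proves the statement containing Eq.~(\ref{gap}).

\subsection{$N=4$ Qubits}

For $m=2$, the eigenvalues of Eq.~(\ref{sector}) are
\begin{equation}
\lambda_z(s_1+s_2)\pm\sqrt{(h_{s_1}\pm h_{s_2})^2+g^2},
\end{equation}
with independent signs. This gives Eq.~(\ref{gap4}).

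Now take the couplings of Eq.~(\ref{example}) and $\wq\le0.4\lambda$. The term $H_0$ adds $-\wq\tau^z_r$ on pairs with $s_r=+1$ and vanishes on the others. The sector $(-,-)$ is unchanged, with ground energy $E_{--}=-(f_++f_-)/2<-2.37\lambda$.

In the sector $(+,+)$, the variational principle puts the lowest level at or below $E_{--}$. The next level is at least $2\lambda_z-g-2\wq>-0.6\lambda$.

In a mixed sector, we write the field as a bond to an extra spin that has no transverse field. This gives a Majorana path with couplings $0,\wq,h_+,g,h_-$. Its ground energy obeys
\begin{align}
E_{+-}^2={}&\wq^2+h_+^2+h_-^2+g^2\nonumber\\
&+2\sqrt{h_+^2h_-^2+\wq^2(g^2+h_-^2)},
\end{align}
so $E_{+-}>-2.35\lambda$. The two lowest states thus stay in the two uniform sectors, and $\SR=0$.

Only the $Z_j$ can have diagonal matrix elements, and these vanish in $\ket1$. The state $\ket0$ is symmetric under the exchange of the two pairs. Let $\psi_+,\psi_0,\psi_-$ be its amplitudes on the symmetric states with $\tau^z_1+\tau^z_2=2,0,-2$. Each qubit has $\ev{Z_j}=z=\psi_+^2-\psi_-^2$, so $\Sp=z^2$. With $\xi=2\lambda_z+g-E_{++}\ge f_++g$, the eigenvalue equations are
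\begin{equation}
\psi_\pm=\frac{\sqrt2\,h_+\psi_0}{\xi\mp2\wq},\qquad(\xi-2g)(\xi^2-4\wq^2)=4h_+^2\xi .
\end{equation}
Therefore
\begin{equation}
z=(\psi_+^2+\psi_-^2)\frac{4\xi\wq}{\xi^2+4\wq^2}\le\frac{4\wq}{f_++g},
\end{equation}
which proves Eq.~(\ref{finite}). At $\wq=0.4\lambda$, we have $\xi\approx4.690\lambda$ and $z\approx0.125$.

\section{Derivations for the graded chain}\label{appGraded}

\subsection{Ground doublet and relaxation}

By Eq.~(\ref{JW}), $H_r$ is a mirror-symmetric Majorana path on rows $r$ and $r+1$. It uses the $a_j$ for odd $r$ and the $b_j$ for even $r$. The last sum in Eq.~(\ref{graded}) pairs $b_1,\dots,b_{d-1}$ and $a_{N-d+2},\dots,a_N$ into \emph{edge dimers}. All these blocks are disjoint, and only $b_d$ and $a_{N-d+1}$ are left out.

In units of $\lambda$, each $H_r$ has the matrix of Eq.~(\ref{mirror}) with $t_0=1$ and $t_k=\epsilon^{2k-1}$. Direct multiplication shows that
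\begin{equation}\label{LDL}
M=LDL^T,\qquad D_{kl}=(-\epsilon^2)^{k-1}\delta_{kl},
\end{equation}
where $L$ is bidiagonal, with $L_{kk}=1$ and $L_{k+1,k}=(-1)^{k-1}\epsilon$. Thus $M$ is invertible and the ground level is a doublet. The singular values of $L$ lie in $[1-\epsilon,1+\epsilon]$, which gives Eq.~(\ref{gradedgap}).

All YY bonds lie within rows, so the $\bar X_r$ are conserved. The product $\bar X_r\bar X_{r+1}$ is the product of the XX bonds of $H_r$. It is the fermion parity of that block, up to a sign, and is therefore constant on the doublet. The symmetry $\prod_jZ_j$ reverses every $\bar X_r$, because $d$ is odd. Hence $\ket0$ and $\ket1$ have opposite values of $\bar X_r$ in every row. An operator on $w<d$ qubits misses some row, so it cannot connect them. This proves $\SR[O]=0$.

\subsection{Decay of the correlation matrix}

We bound the entries of
\begin{equation}
G=\operatorname{sgn}M=\frac2\pi\int_0^\infty\frac{M}{M^2+y^2}\,dy
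\end{equation}
uniformly in $d$. Define $U=(M-iy)^{-1}L(D-iy)$. Equation~(\ref{LDL}) gives
\begin{gather}
\frac{M}{M^2+y^2}=U\frac{D}{D^2+y^2}U^\dagger,\\
U^{-1}=1+\frac{D}{D-iy}(L^T-1)-\frac{iy}{D-iy}(L^{-1}-1).
\end{gather}
The diagonal prefactors in the second line have entries of modulus at most one. For every $y$, we thus have $|(U^{-1}-1)_{kl}|\le p_{k-l}$, where $p_{-1}=\epsilon$, $p_n=\epsilon^n$ for $n\ge1$, and $p_n=0$ otherwise.

Let $\rho=1/(6\epsilon)>1$. The norm $\|p\|=\sum_n|p_n|\rho^{|n|}$ is submultiplicative under convolution, and $\|p\|=\frac16+\frac15=\frac{11}{30}$. The Neumann series then gives $|U_{kl}|\le u_{k-l}$, where $u=\sum_{n\ge0}p^{*n}$ is independent of $y$ and $\|u\|\le\frac{30}{19}$.

Since $\frac2\pi\int_0^\infty|D_{nn}|(D_{nn}^2+y^2)^{-1}dy=1$, we obtain
\begin{equation}
|G_{kl}|\le\sum_{n\in\mathbb Z}u_{k-n}u_{l-n}\equiv q_{k-l}.
\end{equation}
The sequence $q$ is even, with $q_0\ge1$ and $\|q\|\le(30/19)^2<5/2$. Therefore
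\begin{equation}\label{decay}
\sum_{n\ge1}q_n\rho^n\le\frac34 .
\end{equation}

\subsection{Bound on the minors}

For $I=\{i_1<\dots<i_n\}$ and $J=\{j_1<\dots<j_n\}$, let $\ell=\sum_s|i_s-j_s|$. We show that
\begin{equation}\label{minor}
|\det G_{IJ}|\le(10\epsilon)^\ell ,
\end{equation}
using exponential weights in the manner of Combes and Thomas \cite{combes}.

Let $\nu_k=|I\cap[1,k]|-|J\cap[1,k]|$, so that $\ell=\sum_k|\nu_k|$. Define $\phi_1=0$ and $\phi_{k+1}-\phi_k=\operatorname{sgn}\nu_k$. Summation by parts gives $\sum_{l\in J}\phi_l-\sum_{k\in I}\phi_k=\ell$.

Set $\sigma=\rho/\sqrt2>1$ and $G'_{kl}=G_{kl}\sigma^{\phi_l-\phi_k}$. Then $\det G'_{IJ}=\sigma^\ell\det G_{IJ}$. The rows of $G$ are unit vectors, so Hadamard's inequality gives
\begin{equation}
|\det G'_{IJ}|^2\le\prod_{k\in I}\Big(1+\sum_{l:\,\phi_l>\phi_k}q_{k-l}^2\,\sigma^{2|k-l|}\Big).
\end{equation}
The function $\phi$ has at most $\ell$ nonzero steps. Hence at most $n\ell$ ordered pairs $(k,l)$ with $|k-l|=n$ satisfy $\phi_l>\phi_k$. Using $n2^{-n}\le1/2$ and Eq.~(\ref{decay}), we find
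\begin{equation}
|\det G'_{IJ}|^2\le\exp\Big[\ell\sum_{n\ge1}n2^{-n}(q_n\rho^n)^2\Big]\le e^{9\ell/32}.
\end{equation}
Equation~(\ref{minor}) follows because $6\sqrt2\,e^{9/64}<10$.

\subsection{Pure dephasing}

For a Pauli product $O$, we have $\Sp[O]=|\frac12\Tr(PO\bar X_1)|^2$. The operator $O\bar X_1$ is a Majorana monomial, and its average factorizes over the blocks. By Eq.~(\ref{wick}), the average vanishes unless
\begin{equation}\label{form}
O\bar X_1\propto(\text{edge dimers})\times\prod_{r=1}^{d-1}\alpha^{(r)}_{I_r}\beta^{(r)}_{J_r},
\end{equation}
with $|I_r|=|J_r|$ for every $r$. In that case, Eq.~(\ref{minor}) gives
\begin{equation}\label{Sell}
\Sp[O]\le(10\epsilon)^{2\ell},\qquad\ell=\sum_r\ell(I_r,J_r).
\end{equation}
It remains to bound $\ell$ from below.

Within a block, call $R_k=i\alpha_k\beta_k$ a \emph{rung}. The products $\alpha_k\beta_{k+1}$ and $\alpha_{k+1}\beta_k$ are proportional to the two-qubit bond operators $B^{(k)}_{rd\pm k}$. For $i<j$,
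\begin{equation}
\alpha_i\beta_j\propto\prod_{k=i}^{j-1}(\alpha_k\beta_{k+1})\prod_{k=i+1}^{j-1}R_k ,
\end{equation}
and similarly for $i>j$. Multiplying $O$ by $\ell$ suitable bond operators therefore gives a Pauli product $O'$ that is proportional to $\bar X_1$ times rungs and edge dimers. It acts on at most $w+2\ell$ qubits.

Now fold the chain into a square, and let $\bar Y_c$ be the product of the $Y_j$ in column $c$. The rung $R_1$ is the XX link between two rows, and lies within one column. The product $R_kR_{k+1}\propto B^{(k)}_{rd-k}B^{(k)}_{rd+k}$ is an XXXX or YYYY operator on a $2\times2$ plaquette. The edge dimers are YY operators. These are the stabilizers of the surface code, and each commutes with every $\bar Y_c$. Hence so does every rung.

Since $\bar X_1$ anticommutes with every $\bar Y_c$, so does $O'$. It must therefore act on each of the $d$ disjoint columns, which gives $w+2\ell\ge d$. Inserting this in Eq.~(\ref{Sell}) proves Eq.~(\ref{gradedS}).

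\section{Static perturbations}\label{appPert}

Set the ground energy of $H$ to zero, and let $H'=H+V$ with $\|V\|=v<\Delta/2$. The two lowest levels of $H'$ lie in $[-v,v]$, and all others are at least $\Delta-v$. Let $P'$ project onto these two levels, and let $\Xi=(1-P)P'$. Then
\begin{equation}
H\,\Xi=\Xi H'P'-(1-P)VP' .
\end{equation}
Taking norms gives $\Delta\|\Xi\|\le v\|\Xi\|+v$, so $\|\Xi\|\le v/(\Delta-v)$.

The amplitude $A[O]$ equals $\min_c\|P(O-c)P\|$, and the minimum is attained with $|c|\le1$. For this $c$, put $\tilde O=O-c$, so that $\|\tilde O\|\le2$. The identity
\begin{equation}
P'\tilde OP'=P'P\tilde OPP'+\Xi^\dagger\tilde OP'+P'P\tilde O\,\Xi
\end{equation}
then gives $A'[O]\le A[O]+4\|\Xi\|$, which is Eq.~(\ref{robust}).

\end{document}
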